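\documentclass[11pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathcal F}
\newcommand{\m}{\mathcal}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\Var}{Var}

\title{A lower-tail Kahn--Kalai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The spread lemma, which goes back to the 2019 work of Alweiss, Lovett, Wu and Zhang, states that a $\rho$-random set is likely to contain a member of an $r$-spread family of $k$-sets once $\rho r\ge C\log k$. In this paper, we prove that in the same range the members it contains form a family of spread $(1\pm\varepsilon)\rho r$. As a consequence, we confirm Ortega's lower-tail conjecture for families of bounded cover weight. This case strengthens the Park--Pham theorem, and was previously known up to a factor $\log k\log n$, where $n$ is the size of the ground set.
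\end{abstract}

\section{Introduction}

All families in this paper consist of non-empty subsets of $[n]:=\{1,\ldots,n\}$. A family is {\it $k$-bounded} if its sets have size at most $k$, where we always assume that $k\ge2$. For $U\subset[n]$ we put $\FF|_U:=\{A\in\FF:A\subset U\}$. We write $U_\rho$ for the random subset of $U$ that includes each element independently with probability $\rho$. Logarithms are natural.

For a measure $\nu$ on $2^{[n]}$, let $\nu[R]$ be the total mass of the sets that contain $R$. A probability measure $\nu$ is {\it $r$-spread} if $\nu[R]\le r^{-|R|}$ for all $R$. The {\it spread} $r(\FF)$ of a family $\FF$ is the largest $r$ for which $\FF$ supports such a measure, and $r(\FF)=0$ if $\FF$ is empty. The following theorem was proved in a weaker form by Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, and in this form by Frankston, Kahn, Narayanan and Park \cite{FKNP}.

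\begin{thm}[Spread lemma, \cite{ALWZ,FKNP}]\label{thmspread}
There is a constant $C$ such that, if $\FF$ is $k$-bounded and $\rho\, r(\FF)\ge C\log k$, then $\FF|_{[n]_\rho}$ is non-empty with probability at least $1/2$.
\end{thm}

This result gives bounds for sunflowers and for thresholds, and it underlies the spread approximation method of Kupavskii and Zakharov \cite{KZ}. However, its conclusion is much weaker than its hypothesis: it takes a spread family and returns one set. It is natural to ask whether $\FF|_{[n]_\rho}$ is itself spread.

Ortega \cite{Ort} posed a question of this kind in the dual language of covers. A family $\m G$ {\it covers} $\FF$ if each set from $\FF$ contains a set from $\m G$. The {\it cover weight} $\tau_p(\FF)$ is the minimum of $\sum_{R\in\m G}p^{|R|}$ over all covers $\m G$ of $\FF$. (Recall that $\emptyset\notin\m G$.)

\begin{conj}[Ortega, {\cite[Conjecture 1.4]{Ort}}]\label{conj}
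There is a constant $C$ such that, for any $k$-bounded family $\FF$ and $0<Cp\le q\le 1/(4\log k)$,
$$\Pr\Big[\tau_q\big(\FF|_{[n]_{Cp/q}}\big)\le\tau_p(\FF)\Big]\le e^{-\tau_p(\FF)/q}.$$
\end{conj}

The case $\tau_p(\FF)=1/2$, $q=1/(4\log k)$ already contains the Kahn--Kalai conjecture, proved by Park and Pham \cite{PP}. For large $\tau_p(\FF)$, Conjecture~\ref{conj} is a lower-tail version of a conjecture of Campos, Samotij and Cheng; see \cite{CS,Ort}. (According to \cite{Ort}, Han and Zhan have announced a proof of the latter.) Ortega observed that an estimate of this type would simplify the proof of the exponential bound for induced Ramsey numbers \cite{ACDFM}. He proved the inequality with $C$ replaced by $2^{13}\log k\log n$ \cite[Theorem 1.5]{Ort}. To our knowledge, this was the best bound so far. Note that his derivation passes through the probability that a random set contains no member of $\FF$, and so it inherits the factor $\log k$, which is unavoidable in that problem.

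Our main result determines the spread of $\FF|_{[n]_\rho}$ asymptotically.

\begin{thm}\label{thmmain}
For any $\varepsilon\in(0,1)$ there is $C=C(\varepsilon)$ such that the following holds. Let $\FF$ be a $k$-bounded family, put $r=r(\FF)$, and let $\rho\in(0,1]$ satisfy $\rho r\ge C\log k$. Then with probability at least $1-2e^{-\rho r/C}$ we have
$$(1-\varepsilon)\rho r\le r\big(\FF|_{[n]_\rho}\big)\le(1+\varepsilon)\rho r.$$
\end{thm}

Both the condition and the probability are optimal up to the value of $C$. Indeed, the family of transversals of $k$ disjoint $r$-sets has spread $r$. For $\rho\le1/2$, the set $[n]_\rho$ misses each of these $r$-sets with probability at least $e^{-2\rho r}$, independently, and so it is likely to miss one of them if $\rho r\le\frac14\log k$.

Here is one consequence. Take $k$-bounded families $\FF_1,\ldots,\FF_s$ of spread at least $r$, where $r\ge Cs\log(2ks)$. The spread lemma is normally used to find pairwise disjoint representatives of these families. Theorem~\ref{thmmain}, applied to the classes of a random partition, gives a partition $[n]=U_1\sqcup\ldots\sqcup U_s$ with $r(\FF_i|_{U_i})\ge(1-\varepsilon)r/s$ for every $i$.

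Combining Theorem~\ref{thmmain} with the recent proof of Talagrand's conjecture on fractional covers \cite{OAI}, we get the following.

\begin{thm}\label{thmcover}
There is a constant $C$ such that the following holds. Let $\FF$ be a $k$-bounded family and put $\kappa=C\max\{1,\tau_p(\FF)\}$. If $0<\kappa p\le q\le1/(4\log k)$, then
$$\Pr\Big[\tau_q\big(\FF|_{[n]_{\kappa p/q}}\big)\le\tau_p(\FF)\Big]\le e^{-\tau_p(\FF)/q}.$$
\end{thm}

Thus Conjecture~\ref{conj} holds, for the whole range of $q$, in the Kahn--Kalai regime $\tau_p(\FF)=O(1)$. We do not prove it for unbounded $\tau_p(\FF)$. There, Theorem~\ref{thmcover} improves on \cite{Ort} as long as $\tau_p(\FF)=o(\log k\log n)$.

In Section~\ref{sec2} we couple a spread measure with a product measure. This extends the thinning theorem of Fang and Wang \cite{FW}, which is based on the kernel method of Li \cite{Li}, to a geometric sequence of densities. (Such sequences are also used in \cite{Pham,OAI}.) In Section~\ref{sec3} we prove a variant of the global hypercontractive inequalities of Keevash, Lifshitz, Long and Minzer \cite{KLLM} and of Keller, Lifshitz and Marcus \cite{KLM}. In Section~\ref{sec4} we prove Theorems~\ref{thmmain} and~\ref{thmcover}.

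The proof does not use Theorem~\ref{thmspread}, and it never reduces the sizes of the sets. Instead, it gradually moves the spread condition from the whole ground set to the random subset. The observation that links the two tools is that the coupling can be realized by a priority rule. The Harris inequality then shows that the relevant conditional probabilities are global functions.

\section{The coupling}\label{sec2}

We need a non-uniform version of spreadness. For a vector $y=(y_1,\ldots,y_n)$ of positive reals, put $y^R:=\prod_{i\in R}y_i$. We say that a non-negative measure $\nu$ on $2^{[n]}$ {\it obeys} $y$ if $\nu[R]\le y^R$ for all $R\subset[n]$. In particular, its total mass $|\nu|:=\nu[\emptyset]$ is at most $1$.

Fix $y$, and let $J_i$ be the least integer $j\ge1$ with $4^{j+1}y_i\ge1$. We use two random vectors in $\prod_i[J_i]$, each with independent coordinates: the {\it labels} $\ell$ and the {\it levels} $x$. Their laws are given by
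$$\Pr[\ell_i\le j]=4^{j+1}y_i,\qquad \Pr[x_i>j]=4^{-j}\qquad(1\le j<J_i).$$
For all $j\in[J_i]$ we have $\Pr[\ell_i\le j]\le4^{j+1}y_i$ and $w_i(j):=\Pr[x_i=j]\ge3\cdot4^{-j}$.

\begin{lem}\label{lemone}
For each $i$ there is a linear operator $L_i$ on real functions on $[J_i]$ such that $L_i1=1$, the value $L_if(j)$ depends only on $f(1),\ldots,f(j)$, and
$$\E L_if(x_i)=\E f(\ell_i),\qquad \Var L_if(x_i)\le y_i^{-1}\Var f(\ell_i).$$
\end{lem}

\begin{proof}
We omit the index $i$. Put $e_j=\E[f(\ell)\mid\ell\le j]$, and $d_j=e_j-e_{j+1}$ for $j<J$. Define
$$Lf(x)=e_1-\sum_{j<x}4^jd_j.$$
The first two properties are clear, and $\E Lf(x)=e_1-\sum_{j<J}d_j=e_J=\E f(\ell)$.

Let $f_j$ be equal to $e_j$ on $[j]$ and to $f$ elsewhere. The functions $f=f_1,\ldots,f_J=e_J$ are conditional expectations of $f$ with respect to coarser and coarser partitions. Hence the differences $f_j-f_{j+1}$ are orthogonal. Since $f_j-f_{j+1}=d_j$ on $[j]$, we get $\Var f(\ell)\ge\sum_{j<J}4^{j+1}y\,d_j^2$. On the other hand,
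$$\Var Lf(x)\le\E\Big(\sum_{j<x}4^jd_j\Big)^2=\sum_{j,j'<J}2^{-|j-j'|}(2^jd_j)(2^{j'}d_{j'})\le3\sum_{j<J}4^jd_j^2.\qedhere$$
\end{proof}

\begin{lem}\label{lemcoupling}
Let $\nu$ be a probability measure on $2^{[n]}$ that obeys $y$, and let $A\sim\nu$ be independent of $x$. Then the pair $(A,x)$ can be coupled with $\ell$ so that the following holds.
\begin{enumerate}[label=(\roman*)]
\item We have $\ell_i\le x_i$ for all $i\in A$.
\item For any $B\subset[n]$ and $h\ge1$ we have
$\Pr[\ell_i\le h\text{ for all }i\in B\mid A,x]\le\prod_{i\in B\setminus A}\Pr[\ell_i\le h].$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be the law of $(A,x)$ and $\Omega$ its support. For $\omega=(A,x)\in\Omega$ define the box $Q_\omega=\{\ell:\ell_i\le x_i\text{ for all }i\in A\}$. For $\Gamma\subset\Omega$ put $\varphi(\Gamma)=\Pr\big[\ell\in\bigcup_{\omega\in\Gamma}Q_\omega\big]$. We first show that
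\begin{equation}\label{eqhall}
\pi(\Gamma)\le\varphi(\Gamma)\quad\text{for all }\Gamma\subset\Omega.
\end{equation}
Let $f$ be the indicator of $\bigcup_{\omega\in\Gamma}Q_\omega$. Let $L_A$ be the operator that applies $L_i$ in each coordinate $i\in A$ and averages over $\ell_i$ in each coordinate $i\notin A$. Then $L_Af(x)$ is a linear combination of the values of $f$ on $Q_{(A,x)}$, with coefficients that sum to $1$. Hence $L_Af(x)=1$ whenever $(A,x)\in\Gamma$.

Take the orthogonal decomposition $f=\sum_Sf_S$, where $f_S$ depends only on the labels in $S$ and has mean zero in each of them. We have $L_Af_S=0$ unless $S\subset A$. By Lemma~\ref{lemone}, $L_i$ maps functions of mean zero to functions of mean zero, and multiplies their second moment by at most $y_i^{-1}$. So the functions $L_Af_S$ are orthogonal with respect to the law of $x$, and $\E_x(L_Af_S)^2\le\E f_S^2/y^S$. Therefore,
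$$\pi(\Gamma)\le\E\big(L_Af(x)\big)^2\le\sum_S\frac{\nu[S]}{y^S}\E f_S^2\le\E f^2=\varphi(\Gamma),$$
which is \eqref{eqhall}. In particular, $\varphi(\Omega)=\pi(\Omega)=1$.

The function $\varphi$ is monotone and submodular, and we have just shown that $\pi$ lies in its base polytope. By the theorem of Edmonds \cite{Edm}, this polytope is the convex hull of the vectors
$$\omega\mapsto\varphi(\{\omega':\omega'\preceq\omega\})-\varphi(\{\omega':\omega'\prec\omega\})=\Pr\Big[\ell\in Q_\omega\setminus\bigcup_{\omega'\prec\omega}Q_{\omega'}\Big],$$
where $\prec$ runs over the linear orders on $\Omega$. Thus there is a random order $\prec$, independent of $\ell$, such that the first $\omega$ with $\ell\in Q_\omega$ has law $\pi$. We take this $\omega$ as $(A,x)$. Then (i) holds.

To prove (ii), fix $\prec$ and $\omega=(A,x)$, and condition on $\ell\in Q_\omega$. The labels remain independent, and those outside $A$ keep their laws. The event that $\ell$ lies in none of the earlier boxes is increasing in $\ell$, while the event that $\ell_i\le h$ for all $i\in B$ is decreasing. By the Harris inequality \cite{Har}, they are negatively correlated. So, given $\prec$ and given that $\omega$ is chosen, the second event has probability at most $\prod_{i\in B\setminus A}\Pr[\ell_i\le h]$. It remains to average over $\prec$.
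\end{proof}

\section{The operator $T$}\label{sec3}

Fix a finite set $D$ and densities $0<\alpha\le\rho\le1$, and put $s=\alpha/\rho$. For $f:2^D\to\mathbb R$ define
$$Tf(V):=\E f(V_s).$$
Norms and expectations of $f$ are taken with respect to $D_\alpha$, and those of $Tf$ with respect to $D_\rho$. Since $T$ is a conditional expectation, it does not increase the $L^1$ or the $L^2$ norm.

For $B'\subset B\subset D$, the {\it restriction} $f_{B,B'}$ is the function $Y\mapsto f(B'\cup Y)$ on $2^{D\setminus B}$. We put
$$N(f):=\max_{B'\subset B\subset D}2^{-|B|}\|f_{B,B'}\|_2.$$
The next lemma is proved by the replacement method of \cite{KLLM,KLM}.

\begin{lem}\label{lemhyper}
If $m\ge4$ is even and $s\le1/(100m)$, then $\|Tf\|_m^m\le N(f)^{m-2}\|f\|_2^2$.
\end{lem}

\begin{proof}
Write $f(W)=P\big((\mathbf 1_{i\in W}-\alpha)_{i\in D}\big)$, where $P(z)=\sum_Sc_Sz^S$ is multilinear. Then $\|f\|_2^2=\sum_Sc_S^2v^{|S|}$, where $v=\alpha(1-\alpha)\ge\alpha/2$. Also, $Tf(V)=P(\xi)$, where the variables $\xi_i=s(\mathbf 1_{i\in V}-\rho)$ are independent and satisfy $\E\xi_i=0$, $\E\xi_i^2\le s\alpha$ and $|\xi_i|\le s$.

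Put $\lambda={m\choose2}s\alpha\big((m+1)s\big)^{m-2}$, and let $\eta_i$ be independent and uniform on $\{\pm\sqrt{3s\alpha}\}$. For any reals $a,b$, Taylor's formula gives
\begin{align*}
\E(a+b\xi_i)^m&\le a^m+{m\choose2}s\alpha\, b^2\big(|a|+s|b|\big)^{m-2}\\
&\le a^m+3{m\choose2}s\alpha\, b^2a^{m-2}+\lambda b^m\le\E(a+b\eta_i)^m+\lambda b^m,
\end{align*}
where in the second inequality we considered the cases $s|b|\le|a|/m$ and $s|b|>|a|/m$ separately. Replacing the variables one at a time, we get
\begin{equation}\label{eqreplace}
\E P(\xi)^m\le\sum_{B\subset D}\lambda^{|B|}\E\big(\partial_BP(\eta)\big)^m,\qquad\text{where }\ \partial_BP(z)=\sum_{S\supset B}c_Sz^{S\setminus B}.
\end{equation}
Bonami's inequality (see \cite[Chapter 9]{OD}) states that $\|H(\eta)\|_m\le\|H(\sqrt{m-1}\,\eta)\|_2$ for any multilinear $H$. Since $3(m-1)s\alpha\le v/2$, it gives
$$\|\partial_BP(\eta)\|_m^2\le b_B:=\sum_{S\supset B}c_S^2(v/2)^{|S\setminus B|}.$$
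At the point $(\mathbf 1_{i\in W}-\alpha)_i$, the polynomial $\partial_BP$ equals the alternating sum of the $2^{|B|}$ restrictions $f_{B,B'}$. The second moment of this function is $\sum_{S\supset B}c_S^2v^{|S\setminus B|}\ge b_B$, and so $\sqrt{b_B}\le4^{|B|}N(f)$. Thus the right-hand side of \eqref{eqreplace} is at most
$$N(f)^{m-2}\sum_B(4^{m-2}\lambda)^{|B|}b_B=N(f)^{m-2}\sum_Sc_S^2\big(4^{m-2}\lambda+v/2\big)^{|S|}.$$
Finally, $4^{m-2}\lambda\le\frac{m}{200}\cdot20^{2-m}\alpha\le v/2$.
\end{proof}

We apply this lemma several times in order to pass from second moments to first moments.

\begin{lem}\label{lemglobal}
Let $0<\gamma\le1/100$, let $m\ge2/\gamma$ be even, and assume that $s\le\gamma^{18}/m$. Let $0<\mu\le\beta$. Suppose that $0\le f\le\beta$ and $\E f_{B,B'}\le2^{|B|}\mu$ for all $B'\subset B\subset D$. Then
$$\|Tf\|_m\le\mu^{1-\gamma}\beta^\gamma\Big(\frac{\E f}{\mu}\Big)^{1/m}.$$
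\end{lem}

\begin{proof}
Let $j$ be the least integer with $(2/3)^j\le\gamma$. Since $400<(3/2)^{15}$, we have $400^js\le400\gamma^3/m\le1/(100m)$. We factor $T$ through the densities $\alpha,400\alpha,\ldots,400^j\alpha,\rho$. Let $g^{(i)}$ be the function obtained at density $400^i\alpha$, so that $g^{(0)}=f$.

Each restriction $g^{(i+1)}_{B,B'}$ is a convex combination of the images of the restrictions $g^{(i)}_{B,B''}$, $B''\subset B'$, under the operator with $s=1/400$. By induction, its $L^1$ norm is at most $2^{|B|}\mu$. We have $N(g^{(i)}_{B,B''})\le2^{|B|}N(g^{(i)})$, and so, by Lemma~\ref{lemhyper} with $m=4$, its $L^4$ norm is at most $2^{|B|}N(g^{(i)})$. H\"older's inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ now gives
$$N(g^{(i+1)})\le\mu^{1/3}N(g^{(i)})^{2/3}.$$
Since $N(f)\le\sqrt{\mu\beta}$, we get $N(g^{(j)})\le\mu(\beta/\mu)^{\gamma/2}$. Also, $\|g^{(j)}\|_2^2\le\|f\|_2^2\le\beta\E f$. Applying Lemma~\ref{lemhyper} to the last factor, we obtain
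$$\|Tf\|_m^m\le\mu^m(\beta/\mu)^{\gamma(m-2)/2+1}\cdot\frac{\E f}{\mu}\le\mu^m(\beta/\mu)^{\gamma m}\cdot\frac{\E f}{\mu}.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thmmain} and \ref{thmcover}}\label{sec4}

Throughout this section, $\FF$ is $k$-bounded and $0<\gamma\le2^{-30}$.

\subsection{\textbf{Step 1.} One round}

The following lemma moves almost all of the weight of a set $D$ to a random subset of $D$, at a very small cost for the other elements.

\begin{lem}\label{lemround}
Let $\nu$ be a measure on $\FF$ that obeys $y$, and let $D\subset[n]$ be such that $y_i=p$ for all $i\in D$. Let $V=D_\rho$, where $p/\rho\le\gamma^{25}/\log k$. Define $\tilde y=\tilde y(V)$ by
$$\tilde y_i=\begin{cases}
e^{7\gamma}y_i,& i\notin D,\\
e^{7\gamma}p/\rho,& i\in V,\\
\gamma^2p,& i\in D\setminus V.
\end{cases}$$
Then there is a measure $\tilde\nu$ on $\FF$, depending on $V$, that obeys $\tilde y$ and satisfies $\E|\tilde\nu|\ge|\nu|-\gamma$.
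\end{lem}

\begin{proof}
Let $h$ be the least integer with $7\cdot2^{-h}\le\gamma^2$, and put $\alpha=4^{h+1}p\le784\gamma^{-4}p$. Take an even $m$ between $\gamma^{-2}\log k$ and $2\gamma^{-2}\log k$. Then $m\ge2/\gamma$ and
$$s:=\alpha/\rho\le784\gamma^{21}/\log k\le\gamma^{18}/m.$$
In particular, $\alpha\le1/2$.

Make $\nu$ a probability measure by placing the missing mass on $\emptyset$. It still obeys $y$. Take $(A,x,\ell)$ from Lemma~\ref{lemcoupling} and put $W=\{i\in D:\ell_i\le h\}$, which is distributed as $D_\alpha$. We generate $V$ by adding each element of $D\setminus W$ to $W$ with probability $(\rho-\alpha)/(1-\alpha)$, independently of everything else. Then $V$ is distributed as $D_\rho$ and, given $V$, the set $W$ is distributed as $V_s$. Let $\nu_V$ be the conditional law of $A$ given $V$. We show that it nearly obeys $\tilde y$.

Fix a non-empty set $R$ and a vector $z\in\prod_{i\in R}[J_i]$. Let $\m E_z$ be the event that $R\subset A$ and $x_i=z_i$ for all $i\in R$. Put
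$$f_z(Y)=\Pr[\m E_z\mid W\setminus R=Y]\quad(Y\subset D\setminus R),\qquad
\mu_z=\prod_{i\in R}w_i(z_i)y_i,\qquad\beta_z=\prod_{i\in R}4^{z_i+1}y_i.$$
We check the conditions of Lemma~\ref{lemglobal} on the ground set $D\setminus R$. Clearly, $\mu_z\le\beta_z$ and $\E f_z=\mu_z\nu[R]/y^R$. By Lemma~\ref{lemcoupling}~(i), $\m E_z$ implies that $\ell_i\le z_i$ for all $i\in R$. The latter event is independent of $W\setminus R$, and so $f_z\le\beta_z$. Next, take $B'\subset B\subset D\setminus R$. By Lemma~\ref{lemcoupling}~(ii),
$$\frac{\Pr[\m E_z,\ B'\subset W]}{\alpha^{|B'|}}\le\E\big[\mathbf 1_{\m E_z}\alpha^{-|A\cap B'|}\big]\le\sum_{S\subset B'}\alpha^{-|S|}\nu[R\cup S]\prod_{i\in R}w_i(z_i)\le\Big(1+\frac p\alpha\Big)^{|B'|}\mu_z.$$
Dividing by $(1-\alpha)^{|B\setminus B'|}$, we get $\Pr[\m E_z\mid W\cap B=B']\le2^{|B|}\mu_z$, as required. Thus
\begin{equation}\label{eqnorm}
\|Tf_z\|_m\le\mu_z^{1-\gamma}\beta_z^\gamma\big(\nu[R]/y^R\big)^{1/m}.
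\end{equation}

We now account for the coordinates in $R$. Put $R_1=R\cap V$ and $R_0=(R\cap D)\setminus V$. Given $W$, the event $\m E_z$ is independent of $V$. Given $V$, the sets $W\cap R$ and $W\setminus R$ are independent, and the probability of any value of $W\cap R$ is at most $\rho^{-|R_1|}2^{|R_0|}$ times its unconditional probability. Hence
$$\Pr[\m E_z\mid V]\le\rho^{-|R_1|}2^{|R_0|}\,Tf_z(V\setminus R).$$
Moreover, $\Pr[\m E_z\mid V]=0$ if $z_i\le h$ for some $i\in R_0$, because then $\m E_z$ forces $i\in W\subset V$. Therefore,
\begin{equation}\label{eqsum}
\nu_V[R]\le\rho^{-|R_1|}2^{|R_0|}\sum_{z:\ z_i>h\text{ for all }i\in R_0}Tf_z(V\setminus R).
\end{equation}

Since $4^{j+1}/w_i(j)\le32^j$, we have $\mu_z^{1-\gamma}\beta_z^\gamma\le\prod_{i\in R}y_iw_i(z_i)32^{\gamma z_i}$. The variable $x_i$ is a truncation of the geometric variable that equals $j$ with probability $3\cdot4^{-j}$. Using Jensen's inequality in the first estimate, we get
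$$\E32^{\gamma x_i}\le(\E2^{x_i})^{5\gamma}\le3^{5\gamma}\le e^{6\gamma},\qquad
\E\big[32^{\gamma x_i}\mathbf 1_{x_i>h}\big]\le\sum_{j>h}3\cdot2^{-j}=3\cdot2^{-h}\le\frac{e^{-\gamma}\gamma^2}{2}.$$
Condition on $V\cap R$, which is independent of $V\setminus R$ and determines $\tilde y^R$. Apply the triangle inequality in $L^m$ to \eqref{eqsum} and use \eqref{eqnorm}. The sum over $z$ factorizes, and by the last display the factor of each $i\in R$ is at most $e^{-\gamma}\tilde y_i$. That is,
\begin{equation}\label{eqmoment}
\E\Big[\big(\nu_V[R]/\tilde y^R\big)^m\ \Big|\ V\cap R\Big]\le e^{-\gamma m|R|}\,\frac{\nu[R]}{y^R}.
\end{equation}

Call $R$ {\it heavy} if $\nu_V[R]>\tilde y^R$. The variables $\tilde y_i$ are independent and $\E\tilde y_i\le2y_i$. So \eqref{eqmoment} implies that
$$\E\big[\nu_V[R]\,\mathbf 1_{R\text{ is heavy}}\big]\le\E\Big[\tilde y^R\big(\nu_V[R]/\tilde y^R\big)^m\Big]\le(2e^{-\gamma m})^{|R|}\nu[R]\le\Big(\frac\gamma{2k}\Big)^{|R|}\nu[R],$$
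where we used $e^{-\gamma m}\le k^{-1/\gamma}$. Let $\tilde\nu$ be the restriction of $\nu_V$ to the sets from $\FF$ that have no heavy subset. It obeys $\tilde y$. The expectation of $\nu_V(\FF)$ is the original mass of $\nu$, and the expected mass lost to heavy sets is at most
$$\sum_{R\ne\emptyset}\Big(\frac\gamma{2k}\Big)^{|R|}\nu[R]=\E\Big(1+\frac\gamma{2k}\Big)^{|A|}-1\le e^{\gamma/2}-1\le\gamma.\qedhere$$
\end{proof}

\subsection{\textbf{Step 2.} Iteration}

For $q>0$ and $U\subset[n]$, let $Z_q(U)$ be the largest mass of a measure on $\FF|_U$ that obeys $(q,\ldots,q)$. We have $Z_q(U)\le1$, with equality if $r(\FF|_U)\ge1/q$. Normalizing an optimal measure, and removing from it the sets that meet $U\setminus U'$, we get, respectively,
\begin{equation}\label{eqZ}
r(\FF|_U)\ge Z_q(U)/q,\qquad Z_q(U)\le Z_q(U')+q|U\setminus U'|.
\end{equation}
In particular, $Z_q$ is increasing.

\begin{lem}\label{lemmean}
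Put $r=r(\FF)$ and let $\rho\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item For any $q>0$ we have $\E Z_q([n]_\rho)\le q\rho r$.
\item If $\rho r\ge\gamma^{-26}\log k$ and $q=e^{15\gamma}/(\rho r)$, then $\E Z_q([n]_\rho)\ge1-2\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Average the optimal measures over $U=[n]_\rho$. A set $R$ lies in $U$ with probability $\rho^{|R|}$, and so the average obeys $(q\rho,\ldots,q\rho)$. By \eqref{eqZ}, its mass is at most $Z_{q\rho}([n])\le q\rho r$.

(ii) Put $\gamma_j=2^{-j}\gamma$, and define
$$\rho_0=\frac\rho{1+\gamma},\qquad\rho_j=\gamma_j\rho_0\ \ (j\ge1),\qquad p_0=\frac1r,\qquad p_{j+1}=\gamma_j^2p_j\ \ (j\ge0).$$
Then $\sum_j\rho_j=\rho$ and $p_0/\rho_0\le\gamma^{25}/\log k$. When $j$ increases by one, the ratio $p_j/\rho_j$ is multiplied by at most $2\gamma\le2^{-25}$. Hence $p_j/\rho_j\le\gamma_j^{25}/\log k$ for all $j$.

Start with an $r$-spread probability measure on $\FF$. In round $j=0,1,\ldots$ we condition on the previous rounds and apply Lemma~\ref{lemround} with parameters $\gamma_j,p_j,\rho_j$ to the current measure and to $D=[n]\setminus(V^{(0)}\cup\ldots\cup V^{(j-1)})$. Denote the resulting random set by $V^{(j)}$.

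After $t$ rounds, the set $U=V^{(0)}\cup\ldots\cup V^{(t-1)}$ is distributed as $[n]_{\rho'}$ for some $\rho'\le\rho$. The current measure has expected mass at least $1-2\gamma$. It obeys a vector whose coordinates are at most $e^{14\gamma}p_0/\rho_0\le q$ on $U$ and are equal to $p_t$ outside $U$. Removing the sets that are not contained in $U$ costs mass at most $np_t$. Since $Z_q$ is increasing, $\E Z_q([n]_\rho)\ge1-2\gamma-np_t$. Now let $t\to\infty$.
\end{proof}

\subsection{\textbf{Step 3.} The tails}

We pass from expectations to probabilities by a standard argument in the spirit of Marton \cite{Mar}. Put $\rho^-=(1-\gamma)\rho$ and $\rho^+=\min\{1,(1+\gamma)\rho\}$.

\begin{lem}\label{lemtransport}
Let $U$ be distributed as $[n]_\rho$ conditioned on an event of probability $e^{-\Delta}$. Then $U$ can be coupled with $U^-\sim[n]_{\rho^-}$ and $U^+\sim[n]_{\rho^+}$ so that both $\E|U^-\setminus U|$ and $\E|U\setminus U^+|$ are at most $4\Delta/\gamma$.
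\end{lem}

\begin{proof}
We may assume that $\rho<1$. Put $a_i=\Pr[i\in U\mid U\cap[i-1]]$. Take independent variables $u_i$, uniform on $[0,1]$. For $i=1,\ldots,n$ in turn, include $i$ in $U$ if $u_i\le a_i$, and in $U^\pm$ if $u_i\le\rho^\pm$. Each of the two expectations is at most
$$\sum_i\E\big[|a_i-\rho|\,\mathbf 1_{|a_i-\rho|\ge\gamma\rho}\big].$$
Let $\psi(a)=a\log\frac a\rho+(1-a)\log\frac{1-a}{1-\rho}$. The chain rule for relative entropy gives $\sum_i\E\psi(a_i)=\Delta$. Since $\psi(\rho)=\psi'(\rho)=0$ and $\psi''(a)\ge1/a$, we have $\psi(a)\ge(a-\rho)^2/(2\max\{a,\rho\})$. This is at least $\gamma|a-\rho|/4$ when $|a-\rho|\ge\gamma\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Put $\gamma=\min\{2^{-30},\varepsilon/19\}$ and $C=2\gamma^{-26}$.

For the lower bound, take $q=e^{15\gamma}/(\rho^-r)\le2/(\rho r)$. Suppose that the event $Z_q([n]_\rho)\le1-3\gamma$ has probability $e^{-\Delta}>0$. By Lemma~\ref{lemmean}~(ii), \eqref{eqZ} and Lemma~\ref{lemtransport},
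$$1-2\gamma\le\E Z_q(U^-)\le1-3\gamma+4q\Delta/\gamma.$$
Thus $\Delta\ge\gamma^2\rho r/8\ge\rho r/C$. Outside this event, \eqref{eqZ} gives
$$r\big(\FF|_{[n]_\rho}\big)\ge(1-3\gamma)(1-\gamma)e^{-15\gamma}\rho r\ge(1-\varepsilon)\rho r.$$

For the upper bound, take $q=1/((1+\varepsilon)\rho r)$. Suppose that the event $r(\FF|_{[n]_\rho})\ge1/q$ has probability $e^{-\Delta}>0$. On this event $Z_q=1$. By \eqref{eqZ}, Lemma~\ref{lemtransport} and Lemma~\ref{lemmean}~(i),
$$1\le\E Z_q(U^+)+\frac{4q\Delta}\gamma\le\frac{1+\gamma}{1+\varepsilon}+\frac{4q\Delta}\gamma\le1-\gamma+\frac{4q\Delta}\gamma.$$
Again, $\Delta\ge\rho r/C$.
\end{proof}

\subsection{\textbf{Step 4.} Covers}

We need the following recent result, conjectured by Talagrand \cite{Tal}: the fractional expectation threshold of any family exceeds its expectation threshold by at most a constant factor. We state it in the form given by linear programming duality between fractional covers and spread measures (cf.\ \cite{Tal,FKNP}).

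\begin{thm}[\cite{OAI}; see also \cite{Expo}]\label{thmround}
There is a constant $K\ge1$ such that any family $\FF$ with $\tau_p(\FF)>1/2$ satisfies $r(\FF)\ge1/(Kp)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmcover}]
Let $C_0\ge2$ be the constant from Theorem~\ref{thmmain} for $\varepsilon=1/2$, and put $C=2KC_0$. Write $\tau=\tau_p(\FF)$, $M=\max\{1,\tau\}$, $\rho=\kappa p/q$ and $U=[n]_\rho$. If $\tau=0$, then there is nothing to prove.

First, assume that $\tau>1/2$. By Theorem~\ref{thmround}, $\rho\,r(\FF)\ge2C_0M/q\ge C_0\log k$. By Theorem~\ref{thmmain}, with probability at least $1-2e^{-2M/q}\ge1-e^{-\tau/q}$ we have $r':=r(\FF|_U)\ge2M/q$. In this case, take an $r'$-spread probability measure $\nu$ on $\FF|_U$. For any cover $\m G$ of $\FF|_U$ we have
$$\sum_{R\in\m G}q^{|R|}\ge\sum_{R\in\m G}(qr')^{|R|}\nu[R]\ge qr'\sum_{R\in\m G}\nu[R]\ge2M>\tau,$$
and so $\tau_q(\FF|_U)>\tau$.

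Second, assume that $0<\tau\le1/2$, so that $\kappa=C$. Let $\FF'$ be the union of $t=\lfloor1/\tau\rfloor$ copies of $\FF$ on disjoint ground sets. Each set of an optimal cover lies in the ground set of one copy, and hence the cover weight is additive over such unions. Thus $\tau_p(\FF')=t\tau\in(1/2,1]$. The copies are sampled independently, and the first case, applied to $\FF'$, gives
$$\Pr\big[\tau_q(\FF|_U)\le\tau\big]^t\le e^{-t\tau/q}.$$
Taking the $t$-th root completes the proof.
\end{proof}

\end{document}
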